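\documentclass[12pt]{amsart}

\usepackage{amssymb,mathrsfs}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem*{teo*}{Theorem}

\numberwithin{equation}{section}

\renewcommand{\geq}{\geqslant}\renewcommand{\leq}{\leqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[]{A classification theorem for helical immersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\frenchspacing

\begin{abstract}
An isometric immersion into a space form is helical if it maps all geodesics to congruent curves with constant Frenet curvatures. We prove that in dimension at least two such an immersion is either totally umbilical or, locally, a diagonal sum of standard immersions of a compact rank one symmetric space. This also classifies the submanifolds of Euclidean space with geodesic normal sections.
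\end{abstract}

\maketitle

\section{Introduction}

How much of a submanifold is determined by the shape of its geodesics in the ambient space? The classical case is that of planar geodesics, where the work of S.\,L.~Hong, Little and Sakamoto \cite{Hong,Little,Sak77} leads to the umbilical submanifolds and the Veronese embeddings of the projective spaces. All of these have parallel second fundamental form.

The higher order version of this class was introduced by Sakamoto \cite{Sak82}. An isometric immersion is called \emph{helical} if the images of its geodesics have constant Frenet curvatures which do not depend on the geodesic. Equivalently, the ambient distance between nearby points is a function of their intrinsic distance. In Euclidean space these are exactly the submanifolds with geodesic normal sections \cite{CV,Ver}. The immersions of a compact rank one symmetric space by its eigenspaces are helical, and so are their diagonal sums. The problem, which goes back to these papers, is whether there are any other non-umbilical examples.

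Sakamoto showed that a compact helical submanifold of a sphere is a Blaschke manifold, and that it is harmonic provided the immersion is \emph{minimal} \cite{Sak82}. After results for helices of small order \cite{Nak,Sak85}, the compact minimal case was therefore settled by Szab\'o's proof of the Lichnerowicz conjecture \cite{Sz}. If the source is \emph{assumed} to be a compact rank one symmetric space, its helical immersions were determined by Tsukada \cite{Tsu} and Y.~Hong; see the survey \cite{Chen} for this and further work. To our knowledge the general case has remained open, even for compact submanifolds of spheres. We settle it in all space forms, with no assumption on mean curvature, order, codimension or completeness.

\begin{teo*}
A helical immersion of a connected manifold of dimension at least two into a simply connected space form is either totally umbilical or, locally, a diagonal sum of standard immersions of a compact rank one symmetric space, lying in a totally umbilical round sphere.
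\end{teo*}

The precise statement is Theorem \ref{main}, and diagonal sums are described in Definition \ref{diag}. In dimension one there is nothing to classify, since every helix is an example.

The plan of the proof has an analogue in the work of Kath and Nagy \cite{KN} on immersions whose second fundamental form satisfies $\nabla^k\alpha=0$. They treat the higher derivatives of $\alpha$ as a finite system closed under differentiation. They pass this finiteness on to the intrinsic geometry, where it forces local symmetry, and only then decompose the immersion. For a helical immersion the system of derivatives closes in a weaker sense, by a linear recursion along each geodesic. This controls only symmetrised derivatives, so we pass to the intrinsic geometry through Jacobi fields instead of the Gauss equation. In the ambient space the Jacobi fields turn out to be exponential polynomials.

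The new step is Proposition \ref{harm}. The volume density along a geodesic is determined by a divisor of one fixed exponential polynomial, and unique factorisation leaves only finitely many possibilities for it. By continuity it does not depend on the geodesic. Thus every helical submanifold is harmonic, whether or not it is minimal. Trigonometric and exponential polynomials were used by Szab\'o \cite{Sz} and Nikolayevsky \cite{Nik} to study the density of a manifold already known to be harmonic; here they serve to prove harmonicity. We then extend the immersion to a complete manifold and apply the theorems of Szab\'o and of Ranjan and Shah \cite{RS}. The remaining case, of exponential growth in hyperbolic space, is treated directly.

\section{Structure results}

Let $Q=Q^n(c)$ be the complete simply connected space of constant curvature $c$. For $c=0$ we put $Q=V=\R^n$. For $c\neq 0$ we realise $Q$ as a component of $\{p\in V:\la p,p\ra=1/c\}$, where $V=\R^{n+1}$ is Euclidean if $c>0$ and Lorentzian if $c<0$. Throughout, $(M,g)$ is a connected Riemannian manifold of dimension $m\geq 2$, so that its unit tangent bundle $UM$ is connected. We consider a smooth isometric immersion $f:M\to Q\subseteq V$, with second fundamental form $\alpha$ in $Q$. Geodesics are parametrised by arc length.

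A unit speed curve $\sigma$ in $Q$ is a \emph{helix} if its Frenet curvatures are constant. Let $D$ denote the covariant derivative of $Q$ along $\sigma$. By the Gram--Schmidt process, $\sigma$ is a helix if and only if the functions
\begin{equation}\label{gram}
\la D^i\sigma',D^j\sigma'\ra,\qquad i,j\geq 0,
\end{equation}
are constant, and then these constants and the curvatures determine each other. By the Frenet equations a helix extends to an orbit of a one-parameter group of isometries of $Q$, and helices with the same curvatures are congruent.

\begin{defi}
The immersion $f$ is helical if there is a helix $\sigma:\R\to Q$, called its model, such that for every geodesic $\gamma$ of $M$ the curve $f\circ\gamma$ is congruent to a restriction of $\sigma$.
\end{defi}

We recall the basic examples. Let $X$ be a compact rank one symmetric space. The eigenspaces $\mathcal H_0=\R,\mathcal H_1,\mathcal H_2,\dots$ of its Laplacian are irreducible and pairwise inequivalent under the isometry group; see \cite{Besse,Hel}. For $k\geq1$ an $L^2$-orthonormal basis of $\mathcal H_k$ defines an equivariant map of $X$ into a round sphere in Euclidean space. Since $X$ is isotropy irreducible, a suitable multiple $\psi_k$ of this map is an isometric immersion. It is called the $k$-th \emph{standard immersion}.

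\begin{defi}\label{diag}
A diagonal immersion of $X$ is a map
$$\psi=(b_1\psi_{k_1},\dots,b_l\psi_{k_l}),\qquad 1\leq k_1<\dots<k_l,\quad b_i>0,\quad \sum b_i^2=1 .$$
We regard it as an isometric immersion into the round sphere $S_\psi$ about the origin which contains its image.
\end{defi}

For $v\in UM$ let $\gamma_v$ be the maximal geodesic with initial velocity $v$, and identify the spaces $\gamma_v'(t)^\perp$ by parallel transport. Let $A_v(t)$ be the matrix solution of the Jacobi equation on these spaces with $A_v(0)=0$ and $A_v'(0)=\mathrm{Id}$. The volume density in polar coordinates is
$$\theta(v,t)=\det A_v(t),$$
and $M$ is called \emph{harmonic} if, for small $t>0$, it does not depend on the direction $v$. We will use two results on harmonic manifolds.

\begin{teo}[Szab\'o \cite{Sz}]\label{szabo}
A compact simply connected harmonic manifold is a symmetric space of rank one.
\end{teo}

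\begin{teo}[Ranjan--Shah \cite{RS}]\label{rs}
A complete, simply connected, non-compact harmonic manifold whose volume density has polynomial growth is flat.
\end{teo}

Here is our result in full. Totally geodesic immersions are counted as totally umbilical.

\begin{teo}\label{main}
Let $f:M^m\to Q^n(c)$, $m\geq 2$, be an isometric immersion of a connected manifold with universal covering $\pi:\tilde M\to M$. Then $f$ is helical if and only if one of the following holds:
\begin{itemize}
\item[(i)] $f$ is totally umbilical;
\item[(ii)] $f\circ\pi=j\circ\psi\circ\iota$, where $\iota:\tilde M\to X$ is a local isometry into a simply connected compact rank one symmetric space, $\psi:X\to S_\psi$ is a diagonal immersion and $j:S_\psi\to Q^n(c)$ is a totally umbilical isometric embedding.
\end{itemize}
If $M$ is complete, the map $\iota$ in {\rm(ii)} is an isometry.
\end{teo}

The proof occupies the rest of the paper. We begin with the well-known metric form of the helical condition.

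\begin{lema}\label{chordlemma}
The immersion $f$ is helical if and only if there is a function $\Phi$ such that
\begin{equation}\label{chord}
\la f(x)-f(y),f(x)-f(y)\ra=\Phi(d(x,y))
\end{equation}
near the diagonal of $M\times M$. If $f$ is helical and $M$ is complete, then \eqref{chord} holds on all of $M\times M$ with
\begin{equation}\label{Phi}
\Phi(t)=\la\sigma(t)-\sigma(0),\sigma(t)-\sigma(0)\ra .
\end{equation}
\end{lema}

\begin{proof}
If $f$ is helical, \eqref{chord} holds with the function \eqref{Phi} whenever $x$ and $y$ are joined by a minimising geodesic.

Conversely, assume \eqref{chord} and let $\beta=f\circ\gamma$ for a geodesic $\gamma$. We differentiate $\la\beta(s)-\beta(t),\beta(s)-\beta(t)\ra=\Phi(|t-s|)$ at $s=t$. This shows that the products $\la\beta^{(i)},\beta^{(j)}\ra$, $i,j\geq1$, are constants independent of $\gamma$. If $c\neq0$ the same is true for $i,j\geq 0$, because $\la\beta,\beta\ra=1/c$. Since $DY=Y'-c\la Y',\beta\ra\beta$, the products \eqref{gram} for $\beta$ are constants independent of $\gamma$.
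\end{proof}

From now until the proof of Theorem \ref{main} we assume that $f$ is helical with model $\sigma$. We define the even function $\Phi$ by \eqref{Phi} and put $\varphi=\frac12\Phi'$. From $(f\circ\gamma_v)''(0)=\alpha(v,v)-cf$ we get, for every $v\in UM$,
\begin{equation}\label{taylor}
\Phi(t)=t^2-\tfrac1{12}\big(|\alpha(v,v)|^2+c\big)t^4+O(t^6).
\end{equation}

Write $\sigma(t)=e^{tB}\sigma(0)$. Here $B\in\mathfrak{so}(V)$ if $c\neq0$, while for $c=0$ it is an infinitesimal motion, viewed as a linear map of $V\oplus\R$. Let $P$ be the minimal polynomial of $B$. Curves congruent to $\sigma$ are orbits of conjugate one-parameter groups, hence
\begin{equation}\label{ode}
P(d/dt)(f\circ\gamma)=0\qquad\text{for every geodesic }\gamma .
\end{equation}
This is a linear recursion among the symmetrised covariant derivatives of $f$. It takes the place of the equation $\nabla^k\alpha=0$ in \cite{KN}.

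Let $\Lambda\subset\C$ be the additive group generated by the roots of $P$, and consider the ring of exponential polynomials
$$\E=\mathrm{span}_\C\{t^je^{\lambda t}: j\geq0,\ \lambda\in\Lambda\}.$$
The group $\Lambda$ is free abelian of some finite rank $r$, and the functions $t^je^{\lambda t}$ are linearly independent. Therefore
$$\E\cong\C[t,z_1^{\pm1},\dots,z_r^{\pm1}].$$
In particular $\E$ is a unique factorisation domain, and its units are the functions $ae^{\lambda t}$ with $a\in\C\setminus\{0\}$ and $\lambda\in\Lambda$. Translations of the variable $t$ are automorphisms of $\E$. An element of $\E$ is determined by its restriction to any open interval, and we identify the two. Note that $\varphi$ is a non-zero element of $\E$.

\begin{lema}\label{jac}
Let $x\in M$, let $v\in T_xM$ be a unit vector and let $J$ be a Jacobi field along $\gamma_v$ which is orthogonal to $\gamma_v'$. On the domain of $\gamma_v$ the following hold for all $u\in T_xM$:
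\begin{itemize}
\item[(i)] $P(d/dt)\,df(J)=0$, so the coordinates of $df(J)$ belong to $\E$;
\item[(ii)] $\la f(\gamma_v(t))-f(x),df(u)\ra=\varphi(t)\,g(v,u)$;
\item[(iii)] if $J(0)=0$, then $\la df(J(t)),df(u)\ra=\varphi(t)\,g(J'(0),u)$.
\end{itemize}
\end{lema}

\begin{proof}
(i) On every compact interval $J$ is the variation field of a family of unit speed geodesics. Differentiate \eqref{ode} with respect to the parameter of the family.

(ii) Take $y=\gamma_v(t)$ with $t>0$ small. The gradient of $d(\cdot,y)$ at $x$ is $-v$, so the formula is the derivative of \eqref{chord} with respect to $x$. Both sides belong to $\E$, hence it holds for all $t$.

(iii) Differentiate (ii) with respect to $v$ in the direction $J'(0)\perp v$.
\end{proof}

We come to the main step.

\begin{pro}\label{harm}
The function $\theta(v,t)^2$ does not depend on $v\in UM$. In particular, $M$ is harmonic.
\end{pro}

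\begin{proof}
Put $q=m-1$ and
$$\mathscr D=\{\delta\in\E:\ \delta\text{ divides }\varphi^q,\ \delta(0)=1\},\qquad
\mathscr G=\{\delta(t)\delta(-t):\delta\in\mathscr D\}.$$
Up to units $\varphi^q$ has finitely many divisors, and two associated elements of $\mathscr D$ differ by a factor $e^{\lambda t}$ with $\lambda\in\Lambda$. Hence $\mathscr D$ is countable and $\mathscr G$ is finite. Both sets depend only on the model helix.

Fix $v\in UM$ and let $I$ be the domain of $\gamma=\gamma_v$. Choose a parallel orthonormal frame $E_1,\dots,E_q$ of $(\gamma')^\perp$ and put
$$\tau(t)=df(E_1(t))\wedge\dots\wedge df(E_q(t))\in{\textstyle\bigwedge^q}V .$$
We give $\bigwedge^qV$ the induced scalar product, extended complex bilinearly, so that $\la\tau,\tau\ra=1$. For $s\in I$ let $J_{s,i}$ be the Jacobi field with $J_{s,i}(s)=0$ and $J_{s,i}'(s)=E_i(s)$. Then
\begin{equation}\label{Om}
\Omega_s(t):=df(J_{s,1}(t))\wedge\dots\wedge df(J_{s,q}(t))=\theta(\gamma'(s),t-s)\,\tau(t).
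\end{equation}
By Lemma \ref{jac}, (i), the coordinates of $\Omega_s$ in a fixed basis of $\bigwedge^qV$ belong to $\E$. Lemma \ref{jac}, (iii), applied at the point $\gamma(s)$, gives
\begin{equation}\label{det}
\la\Omega_s(t),\tau(s)\ra=\varphi(t-s)^q .
\end{equation}
In particular $\Omega_s\neq0$.

Divide $\Omega_0$ by a greatest common divisor of its coordinates and call the result $\omega$. Its coordinates lie in $\E$ and have no common prime factor. On $I$ we have
$$\omega=\rho\,\tau,\qquad\text{where }\rho=\la\omega,\tau\ra .$$
Indeed, this follows from \eqref{Om} away from the isolated zeros of the common divisor, and then everywhere on $I$ by continuity. The function $\nu=\la\omega,\omega\ra\in\E$ equals $\rho^2$ on $I$, so it is not identically zero.

For each $s\in I$ the vectors $\Omega_s(t)$ and $\omega(t)$ are multiples of $\tau(t)$ when $t\in I$. Their $2\times2$ minors therefore vanish in $\E$, and $\Omega_s=h_s\,\omega$ with $h_s$ in the field of fractions of $\E$. If $h_s$ is written in lowest terms, its denominator divides all coordinates of $\omega$. Hence $h_s\in\E$. Now \eqref{det} yields the identity
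$$h_s(t)\,\la\omega(t),\omega(s)\ra=\rho(s)\,\varphi(t-s)^q$$
between elements of $\E$, with $s$ fixed. After translating $t$ by $s$ we conclude that
$$\delta_s(t):=\frac{\la\omega(s+t),\omega(s)\ra}{\nu(s)}\ \in\ \mathscr D
\qquad\text{whenever } s\in I,\ \nu(s)\neq0 .$$

Take an open subinterval of $I$ on which $\nu$ has no zeros. For fixed $t$ the function $s\mapsto\delta_s(t)$ is continuous on it and takes countably many values, so it is constant. Thus there is $\delta\in\mathscr D$ such that
\begin{equation}\label{sep}
\la\omega(s+t),\omega(s)\ra=\nu(s)\,\delta(t)
\end{equation}
for all $t\in\R$ and all $s$ in this subinterval. Both sides are analytic in $s$, so \eqref{sep} holds for all real $s$ and $t$. We multiply \eqref{sep} by the same equation at $(s+t,-t)$ and obtain
$$\la\omega(s+t),\omega(s)\ra^2=\nu(s)\,\nu(s+t)\,\delta(t)\delta(-t).$$
If $s$ and $s+t$ lie in $I$, the left hand side equals $\nu(s)\nu(s+t)\la\tau(s+t),\tau(s)\ra^2$. The zeros of $\nu$ are isolated, so by continuity we may cancel $\nu(s)\nu(s+t)$. Setting $s=0$ we find $G_v\in\mathscr G$ with
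\begin{equation}\label{Gv}
\la\tau(t),\tau(0)\ra^2=G_v(t),\qquad t\in I .
\end{equation}

We now let $v$ vary. The left hand side of \eqref{Gv} is independent of the choice of frame and continuous in $(v,t)$, and its values for small $t$ determine $G_v$. Hence the finitely many sets $\{v: G_v=G\}$, $G\in\mathscr G$, are closed and form a partition of $UM$. Since $UM$ is connected, $G_v=G$ is independent of $v$. Finally, \eqref{Om}, \eqref{det} and \eqref{Gv} give
$$\theta(v,t)^2\,G(t)=\varphi(t)^{2q}.$$
As $G$ is analytic with $G(0)=1$, its zeros are isolated, and the first claim follows. The second holds because $\theta(v,t)>0$ for small $t>0$.
\end{proof}

Theorems \ref{szabo} and \ref{rs} are global. The next proposition allows us to use them without assuming $M$ complete.

\begin{pro}\label{compl}
There are a complete simply connected manifold $X$, a helical immersion $\hat f:X\to Q$ with model $\sigma$ and a local isometry $\iota:\tilde M\to X$ such that $f\circ\pi=\hat f\circ\iota$.
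\end{pro}

\begin{proof}
By a \emph{piece} we mean a connected embedded $m$-dimensional submanifold of $Q$ which is helical with model $\sigma$. Let $\Sigma$ be a piece and $x\in\Sigma$. For a unit vector $v\in T_x\Sigma$ let $F(\cdot,v):\R\to V$ be the solution of \eqref{ode} which agrees with $\exp_x(tv)$ for small $t$. Its initial values $\partial_t^jF(0,v)$ are polynomials in $v$, so $F$ is real analytic in $(t,v)$. Every point of $\Sigma$ lies in a punctured normal ball about some other point, and there the corresponding map $F$ is a regular parametrisation. Thus $\Sigma$ is a real analytic submanifold. It follows that $\exp_x$ is analytic near $0$, and
$$e_x(tv)=F(t,v),\qquad t\geq0,$$
defines an analytic map $e_x:T_x\Sigma\to V$. By analytic continuation it takes values in $Q$.

Since $\varphi'(0)=1$, there is $\varepsilon>0$, depending only on $\sigma$, with $\varphi'>0$ on $[0,\varepsilon)$. By Lemma \ref{jac}, (ii), and analyticity, the orthogonal projection of $e_x(tv)-x$ to $T_x\Sigma$ is $\varphi(t)v$. The map $tv\mapsto\varphi(t)v$ is a diffeomorphism of the open ball of radius $\varepsilon$ onto its image. Hence $e_x$ embeds this ball as an analytic submanifold $\Sigma_x$ of $Q$, which has the same germ at $x$ as $\Sigma$. The products \eqref{gram}, formed for the geodesics of $\Sigma_x$, are analytic functions on the connected manifold $U\Sigma_x$. Over a neighbourhood of $x$ they equal the constants of $\sigma$, so $\Sigma_x$ is a piece. Again by analytic continuation, the curves $e_x(tv)$, $|t|<\varepsilon$, are unit speed geodesics of $\Sigma_x$.

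Let $\mathscr S$ be the set of all germs of pieces at their points. We give it the topology and charts in which the germs of any one piece form an open copy of that piece. If two analytic $m$-dimensional submanifolds through $x$ have equal germs at points arbitrarily close to $x$, they have equal germs at $x$. Hence $\mathscr S$ is Hausdorff. The projection $\mathscr S\to Q$ is an immersion, and it is helical for the induced metric. We have just shown that every unit speed geodesic of $\mathscr S$ exists for time $\varepsilon$ from each of its points. So the components of $\mathscr S$ are complete Riemannian manifolds.

Sending $x\in M$ to the germ at $f(x)$ of the image of a small neighbourhood of $x$ defines a local isometry of $M$ into a component of $\mathscr S$. We take for $X$ the universal covering of this component and for $\iota$ a lift of this local isometry.
\end{proof}

According to the normal form of $B$ there are two cases.
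\begin{itemize}
\item[(a)] All roots of $P$ lie in $i\R$. Then $\Phi(t)=O(t^2)$ as $t\to\infty$. For $c\geq0$ this holds because $\Phi(t)\leq t^2$. For $c<0$ it holds because $\Phi(t)=2/c-2\la\sigma(t),\sigma(0)\ra$ and the Jordan blocks of an element of $\mathfrak{so}(n,1)$ have size at most three.
\item[(b)] We have $c<0$ and $V=\R a_+\oplus\R a_-\oplus V_0$. Here $a_\pm$ are null vectors with $Ba_\pm=\pm\mu a_\pm$ for some $\mu>0$, and $B$ is skew-symmetric on their Euclidean orthogonal complement $V_0$.
\end{itemize}

\begin{pro}\label{intr}
Let $M$ be complete and simply connected.
\begin{itemize}
\item[(i)] In case {\rm(a)}, $M$ is flat or a compact rank one symmetric space.
\item[(ii)] In case {\rm(b)}, $M$ has constant curvature $-\mu^2$.
\end{itemize}
\end{pro}

\begin{proof}
(i) By Proposition \ref{harm}, $M$ is harmonic and the zeros of $\theta(v,\cdot)$ do not depend on $v$. If there is a zero $t_0>0$, no geodesic minimises beyond length $t_0$. Then $M$ is compact and Theorem \ref{szabo} applies. Otherwise $M$ has no conjugate points and is diffeomorphic to $\R^m$. The function $\theta^2=\la\Omega_0,\Omega_0\ra$ lies in $\E$, and it grows at most polynomially because $\Lambda\subset i\R$. So $M$ is flat by Theorem \ref{rs}.

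(ii) The roots of $P$ are simple, and those different from $\pm\mu$ lie in $i\R$. Every solution of $P(d/dt)y=0$ therefore has the form
\begin{equation}\label{form}
y(t)=e^{\mu t}y_++e^{-\mu t}y_-+z(t),
\end{equation}
where $z$ is a finite sum of constant multiples of functions $e^{i\lambda t}$, $\lambda\in\R$. Such a sum $z$ is bounded, and it vanishes identically if it tends to zero. All estimates below refer to $t\to+\infty$.

Fix a unit vector $v\in T_xM$. After an isometry of $Q$ we have $f\circ\gamma_v=\sigma$. Since $\sigma(0)$ is timelike, its components along $a_+$ and $a_-$ are non-zero. We rescale $a_\pm$ so that $\sigma(0)-a_+-a_-\in V_0$. Then
$$\sigma(t)=e^{\mu t}a_++O(1),\qquad \varphi(t)=\kappa e^{\mu t}+O(1),\qquad \kappa=-\mu\la a_+,a_-\ra\neq0 .$$

Write $A=A_v$. For $w\perp v$ let $y_+(w)$ be the coefficient of $e^{\mu t}$ in $df(A(t)w)$. For every unit vector $u\in T_xM$ the coefficient of $e^{\mu t}$ in $f\circ\gamma_u$ is a null vector, which depends smoothly on $u$. Its derivative at $u=v$ in the direction $w$ is $y_+(w)$, so $y_+(w)\perp a_+$. By Lemma \ref{jac}, (ii) and (iii), the projections of $a_+$ and $y_+(w)$ to $df(T_xM)$ are $\kappa\,df(v)$ and $\kappa\,df(w)$. For $w\neq0$ the vector $y_+(w)$ thus lies in $a_+^\perp\setminus\R a_+$, and so it is spacelike. Consequently $e^{-2\mu t}A^TA$ converges to a positive definite matrix.

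For large $t$ we may therefore form the usual stable solution
$$Z(t)=A(t)\int_t^\infty (A^TA)^{-1}(s)\,ds .$$
It is invertible and satisfies $Z=O(e^{-\mu t})$. Since $A^TA'$ is symmetric, differentiation shows that $Z$ solves the Jacobi equation and that $Z^TZ'$ is symmetric. We extend $Z$ to $\R$ as a solution of the Jacobi equation. Then $Z^TZ'$ is symmetric for all $t$, because its skew part is constant.

Let $w\perp v$ and decompose
$$df(Z(t)w)=p_+(t)a_++p_-(t)a_-+y(t),\qquad y(t)\in V_0 .$$
The vector $e^{-tB}df(Z(t)w)$ lies in the fixed Euclidean space $T_{\sigma(0)}Q$ and has length $O(e^{-\mu t})$. Hence all its coordinates in $V$ are $O(e^{-\mu t})$. This gives
$$p_-(t)=O(e^{-2\mu t}),\qquad y(t)=O(e^{-\mu t}).$$
By Lemma \ref{jac}, (i), both $p_-$ and $y$ are of the form \eqref{form}. It follows that $p_-=0$ and $y(t)=e^{-\mu t}y(0)$. Since $a_+$ is null, $|Z(t)w|^2=e^{-2\mu t}|y(0)|^2$ for all $t$.

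So $e^{2\mu t}Z^TZ$ is constant, and $Z$ is invertible everywhere. Differentiating and using the symmetry of $Z^TZ'$ we get $Z'=-\mu Z$, whence $Z''=\mu^2Z$. By the Jacobi equation every plane containing $v$ has curvature $-\mu^2$.
\end{proof}

With the metric known, we return to the immersion.

\begin{pro}\label{umb}
If $M$ is complete, simply connected and non-compact, then $f$ is totally umbilical.
\end{pro}

\begin{proof}
By Proposition \ref{intr}, $M$ has constant curvature $K$, where $K=0$ in case (a) and $K=-\mu^2$ in case (b). Let $W$ be the complex span of the functions $\Phi(d(\cdot,y))$, $y\in M$. It is invariant under the isometries of $M$. By \eqref{chord} it lies in the span of $1$, $\la f,f\ra$ and the coordinates of $f$, so it has finite dimension.

In case (a) we have $M=\R^m$. The joint eigenvalues of $\partial_1,\dots,\partial_m$ on $W$ form a finite $SO(m)$-invariant subset of $\C^m$. Since $m\geq2$ this subset is $\{0\}$, and $W$ consists of polynomials. Thus $\Phi$ is a polynomial of at most quadratic growth, and $\Phi(t)=t^2$ by \eqref{taylor}.

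In case (b) the generator of the transvections along a geodesic is diagonalisable with real eigenvalues in every finite dimensional representation of $\mathfrak{so}(m,1)$. Applied to $W$, this shows that $\Phi$ is a linear combination of exponentials with real exponents. On the other hand $\Phi-2/c$ has the form \eqref{form}. So $\Phi$ is a combination of $1$ and $e^{\pm\mu t}$, and \eqref{taylor} gives $\Phi(t)=2\mu^{-2}(\cosh\mu t-1)$.

In both cases $\Phi(t)=t^2-Kt^4/12+O(t^6)$. Comparing with \eqref{taylor} we find $|\alpha(u,u)|^2=(K-c)|u|^4$ for all $u\in TM$. For orthonormal $v,w$, polarisation and the Gauss equation give respectively
\begin{align*}
\la\alpha(v,v),\alpha(w,w)\ra+2|\alpha(v,w)|^2&=K-c,\\
\la\alpha(v,v),\alpha(w,w)\ra-|\alpha(v,w)|^2&=K-c .
\end{align*}
Hence $\alpha(v,w)=0$ whenever $v\perp w$, which means that $f$ is totally umbilical.
\end{proof}

For $c\geq0$ the following is the result of Tsukada and Y.~Hong mentioned in the introduction. We include a short proof which covers all $c$.

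\begin{pro}\label{cross}
If $M$ is a compact rank one symmetric space, then $f=j\circ\psi$ for a diagonal immersion $\psi$ and a totally umbilical isometric embedding $j:S_\psi\to Q$.
\end{pro}

\begin{proof}
Let $p\in V$ be the mean value of $f$. The mean value $\bar\Phi$ of $\Phi(d(x,\cdot))$ does not depend on $x$, as $M$ is homogeneous. Polarising \eqref{chord} and averaging, we obtain
$$\Gamma(x,y):=\la f(x)-p,f(y)-p\ra=\tfrac12\big(\bar\Phi-\Phi(d(x,y))\big).$$
Let $L$ be the span of the vectors $f(x)-p$. If $c\neq0$, then $\la f(x),p\ra=1/c-\bar\Phi/2$ is constant and therefore equal to $\la p,p\ra$, so that $L\perp p$. If $c<0$, the vector $p$ is timelike. In all cases, then, $L$ is Euclidean and $f(M)$ lies in
$$S=\{p+u:u\in L,\ \la u,u\ra=\bar\Phi/2\},$$
which is a totally umbilical round sphere in $Q$.

The integral operator with kernel $\Gamma$ is self-adjoint, non-negative and of finite rank. It annihilates the constants and commutes with the isometries of $M$. Hence it acts on each $\mathcal H_k$ as a non-negative scalar, which vanishes for $k=0$ and for all but finitely many $k$. This means that
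$$\Gamma(x,y)=\sum_{i=1}^lb_i^2\,\la\psi_{k_i}(x),\psi_{k_i}(y)\ra$$
for suitable $1\leq k_1<\dots<k_l$ and $b_i>0$. The maps $f-p$ and $\psi=(b_1\psi_{k_1},\dots,b_l\psi_{k_l})$ have the same scalar products, so they differ by a linear isometry between the spans of their images. The image of $\psi$ spans its target, as its coordinates are linearly independent. Since $f$ and the $\psi_k$ are isometric, $\sum b_i^2=1$. The linear isometry followed by translation by $p$ maps $S_\psi$ onto $S$, and this is the required map $j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Let $f$ be helical and write $f\circ\pi=\hat f\circ\iota$ as in Proposition \ref{compl}. If $X$ is non-compact, then $\hat f$ is totally umbilical by Proposition \ref{umb}, and so is $f$. If $X$ is compact, it is a rank one symmetric space by Proposition \ref{intr}, since a simply connected space of constant non-positive curvature is not compact. Proposition \ref{cross} then gives (ii). When $M$ is complete the local isometry $\iota$ is a covering map, and hence an isometry.

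For the converse, let $f$ be totally umbilical. Its mean curvature vector $H$ is parallel because $m\geq2$. The image $\beta$ of any geodesic then satisfies $D\beta'=H$ and $D^2\beta'=-|H|^2\beta'$, so $f$ is helical. In case (ii), $X$ is two-point homogeneous and $\psi$ is equivariant, so the distance between $\psi(x)$ and $\psi(y)$ depends only on $d(x,y)$. The embedding $j$ is helical by what we have just seen. By Lemma \ref{chordlemma} the composition $j\circ\psi$ is helical, and therefore so is $f$.
\end{proof}

Recall that the normal section of a submanifold $M\subset\R^n$ at $x$ in a direction $v\in T_xM$ is the curve through $x$ cut out by the affine subspace $x+\R v+(T_xM)^\perp$. All normal sections are geodesics if and only if $M$ is helical \cite{CV,Ver}. A round sphere is the image of its first standard immersion, so Theorem \ref{main} and Lemma \ref{chordlemma} yield the following.

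\begin{coro}
For a connected submanifold $M\subset\R^n$ of dimension at least two the following are equivalent:
\begin{itemize}
\item[(i)] $M$ has geodesic normal sections;
\item[(ii)] the Euclidean distance between nearby points of $M$ is a function of their intrinsic distance;
\item[(iii)] $M$ is an open part of an affine subspace or, up to congruence, of the image of a diagonal immersion of a compact rank one symmetric space.
\end{itemize}
\end{coro}

\begin{thebibliography}{99}

\bibitem{Besse} A.\,L.~Besse, \emph{Manifolds all of whose geodesics are closed}, Ergebnisse der Mathematik 93, Springer, 1978.

\bibitem{Chen} B.-Y.~Chen, \emph{Riemannian submanifolds: a survey}, arXiv:1307.1875.

\bibitem{CV} B.-Y.~Chen, P.~Verheyen, \emph{Submanifolds with geodesic normal sections}, Math. Ann. \textbf{269} (1984), 417--429.

\bibitem{Hel} S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

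\bibitem{Hong} S.\,L.~Hong, \emph{Isometric immersions of manifolds with plane geodesics into Euclidean space}, J. Differential Geom. \textbf{8} (1973), 259--278.

\bibitem{KN} I.~Kath, P.-A.~Nagy, \emph{A splitting theorem for higher order parallel immersions}, arXiv:1103.1615.

\bibitem{Little} J.\,A.~Little, \emph{Manifolds with planar geodesics}, J. Differential Geom. \textbf{11} (1976), 265--285.

\bibitem{Nak} H.~Nakagawa, \emph{On a certain minimal immersion of a Riemannian manifold into a sphere}, Kodai Math. J. \textbf{3} (1980), 321--340.

\bibitem{Nik} Y.~Nikolayevsky, \emph{Two theorems on harmonic manifolds}, Comment. Math. Helv. \textbf{80} (2005), 29--50.

\bibitem{RS} A.~Ranjan, H.~Shah, \emph{Harmonic manifolds with minimal horospheres}, J. Geom. Anal. \textbf{12} (2002), 683--694.

\bibitem{Sak77} K.~Sakamoto, \emph{Planar geodesic immersions}, T\^ohoku Math. J. \textbf{29} (1977), 25--56.

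\bibitem{Sak82} K.~Sakamoto, \emph{Helical immersions into a unit sphere}, Math. Ann. \textbf{261} (1982), 63--80.

\bibitem{Sak85} K.~Sakamoto, \emph{Helical minimal immersions of compact Riemannian manifolds into a unit sphere}, Trans. Amer. Math. Soc. \textbf{288} (1985), 765--790.

\bibitem{Sz} Z.\,I.~Szab\'o, \emph{The Lichnerowicz conjecture on harmonic manifolds}, J. Differential Geom. \textbf{31} (1990), 1--28.

\bibitem{Tsu} K.~Tsukada, \emph{Helical geodesic immersions of compact rank one symmetric spaces into spheres}, Tokyo J. Math. \textbf{6} (1983), 267--285.

\bibitem{Ver} P.~Verheyen, \emph{Submanifolds with geodesic normal sections are helical}, Rend. Sem. Mat. Univ. Politec. Torino \textbf{43} (1985), 511--527.

\end{thebibliography}

\end{document}
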